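\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hp}{\hat p}

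\title{An exact Kahn--Lov\'asz inequality for regular factors of every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorems of Br\'egman and of Kahn and Lov\'asz, no graph of maximum degree $d$ has more perfect matchings per vertex than $K_{d,d}$. We prove the same for $k$-factors, for all $1\le k\le d-1$ at once, as soon as $d$ exceeds an absolute constant. The inequality has no error term, and equality holds only for disjoint unions of $K_{d,d}$.

We also prove a stability theorem that is uniform in $k$. A $d$-regular graph that lacks an $\ve$-fraction of the maximum possible number of $4$-cycles loses a factor $d^{\Omega(\ve)}$ for every $2d$ vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{$k$-factor} of a graph $G$ is a spanning $k$-regular subgraph. We write $N_k(G)$ for the number of $k$-factors of $G$. If $G$ is bipartite, then $N_1(G)$ is a permanent, and $N_k(G)$ counts the $0$--$1$ matrices with all line sums $k$ and with zeros in prescribed positions. For $k=1$ the extremal problem was solved by Br\'egman~\cite{Bre} for bipartite graphs, and by Kahn and Lov\'asz in general (see~\cite{AF}).

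\begin{theorem}[Br\'egman; Kahn--Lov\'asz]\label{thm:KL}
Every graph $G$ without isolated vertices satisfies $N_1(G)\le\prod_v (d(v)!)^{1/(2d(v))}$. In particular, if $G$ has $n$ vertices and maximum degree at most $d$, then $N_1(G)\le N_1(K_{d,d})^{n/(2d)}$.
\end{theorem}

It is natural to ask which other spanning structures obey such a theorem. Lee~\cite{Lee} recently treated factors made of copies of a fixed Hamiltonian graph. Further results cover copies of a spanning tree~\cite{BBKW} and $2$-factors~\cite{Lee2}. These bounds are sharp up to a factor $e^{o(n)}$ as the degrees grow. Exact results are rarer. One is the theorem of Davies, Jenssen, Perkins and Roberts~\cite{DJPR} on the matching polynomial.

For $k$-factors there are two standard upper bounds. Replacing every vertex by $k$ clones and applying Theorem~\ref{thm:KL}, as in~\cite{Lee2}, gives $((kd)!/k!^{2d})^{n/(2d)}$. This also counts multigraphs, so it is not attained for $k\ge2$, and it deteriorates quickly as $k$ grows. Shearer's inequality gives $\binom dk^{n/2}$, which for bipartite $G$ and $k=d/2$ is Schrijver's bound on Eulerian orientations~\cite{Sch}. In the other direction, the method of stable polynomials~\cite{Gur,CS} shows that every $d$-regular bipartite graph satisfies
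\begin{equation}\label{eq:bethe}
N_k(G)\ge\left[\binom dk^2\Big(\frac kd\Big)^k\Big(1-\frac kd\Big)^{d-k}\right]^{n/2}.
\end{equation}
For random regular graphs, see~\cite{AH}.

\subsection{Main results}

Let $B(d,k)=N_k(K_{d,d})$ be the number of $d\times d$ matrices with entries in $\{0,1\}$ and all line sums $k$. We determine the exact bound and the extremal graphs, for every $k$, when $d$ is large.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that the following holds for all $d\ge d_0$ and $1\le k\le d-1$. If $G$ is an $n$-vertex graph of maximum degree at most $d$, then
\[
N_k(G)\le B(d,k)^{n/(2d)},
\]
with equality if and only if $G$ is a disjoint union of copies of $K_{d,d}$.
\end{theorem}

An $n$-vertex $d$-regular graph has at most $nd(d-1)^2/8$ cycles of length four, again with equality exactly for unions of $K_{d,d}$. We deduce Theorem~\ref{thm:main} from the following stronger statement.

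\begin{theorem}\label{thm:stab}
There are absolute constants $c>0$ and $d_0$ such that the following holds for all $d\ge d_0$ and $1\le k\le d-1$. If $G$ is an $n$-vertex $d$-regular graph with $(1-\ve)nd(d-1)^2/8$ cycles of length four, then
\[
N_k(G)\le\big(d^{-c\ve}B(d,k)\big)^{n/(2d)}.
\]
\end{theorem}

The right side of \eqref{eq:bethe} is $(d^{-O(1)}B(d,k))^{n/(2d)}$; see Remark~\ref{rem:sharp}. So for fixed $\ve$ only the value of $c$ can be improved. This also shows that estimates with an error $e^{o(n)}$ cannot distinguish $K_{d,d}$ from any other regular bipartite graph.

\subsection{High-level overview}

We may assume that $G$ is regular and bipartite, and we call its two sides rows and columns. As in Radhakrishnan's proof~\cite{Rad} of Br\'egman's theorem, we reveal the rows of a random factor in a random order, using the continuous labels of Linial and Luria~\cite{LL}. For $k=1$ the resulting bound can be summed exactly. For general $k$ there is no product formula for $B(d,k)$ to aim at. We therefore compare $G$ with $K_{d,d}$ without evaluating either count.

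The entropy of a row is at most the sum of the entropies of its entries, plus a correction $\Phi$ that depends only on their conditional probabilities. In $K_{d,d}$ we show that this is almost attained, by generating the rows with Sampford's sampling scheme. This gives a lower bound on $\log B(d,k)$ in terms of $\Phi$, with error $O(1/d)$ uniformly in $k$. Row-by-row sampling of $0$--$1$ matrices was used by Chen, Diaconis, Holmes and Liu~\cite{CDHL}. The advantage of Sampford's scheme is that it keeps every column exactly uniform.

For general $G$, we complete the part of the factor near each row to a factor of $K_{d,d}$. The resulting change in $\Phi$ is controlled by the number of missing $4$-cycles. The same missing cycles cause a loss of entropy, and we show that this loss is of larger order.

The remaining additive error matters only on copies of $K_{d,d}$ with few edges deleted. The edges leaving such a block satisfy a conservation law, which costs enough entropy unless both $k$ and the number of deleted edges are bounded. In that last case we cut the blocks out and glue many copies of the rest together.

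\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools and defines $\Phi$. Section~\ref{sec:lower} treats $K_{d,d}$. Section~\ref{sec:upper} contains the reduction to bipartite graphs and the entropy argument. Section~\ref{sec:blocks} deals with almost complete blocks and finishes the proof.

\paragraph{Statement of AI use.}
This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are simple and logarithms are natural. From now on $d$ is sufficiently large and, unless stated otherwise, $1\le k\le d/2$. Put
\[
\lambda=k/d,\quad \sigma^2=k(1-\lambda),\quad B=B(d,k),\quad L=\log d,\quad L_0=\min\{\log 2k,\log L\}.
\]
The letters $c,C$ denote positive absolute constants that may change from line to line. An event is \emph{negligible} if its probability is at most $d^{-20}$. We identify sets with their indicator vectors.

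For $p\in[0,1]^d$, let $\mu_p$ be the product measure on subsets of $[d]$ with marginals $p$, and put
\[
q_v=1-p_v,\qquad \delta_v=p_v-\lambda,\qquad \theta(p)=\|\delta\|_2^2/\sigma^2,\qquad V(p)=\sum_v p_vq_v .
\]
Let $\Pi=\{p\in[0,1]^d:\sum_v p_v=k\}$ and $\Omega=\{p\in\Pi:\theta(p)\le0.9\}$. On $\Pi$ we have $V=\sigma^2(1-\theta)$, and hence $\theta\le1$.

For an edge $uv$ of a $d$-regular graph $G$, let $j(uv)$ be the number of pairs in $N(v)\times N(u)$ that are not edges, and let $J(G)=\sum_{uv\in E(G)}j(uv)$. The edge $uv$ lies in $(d-1)^2-j(uv)$ cycles of length four. So in Theorem~\ref{thm:stab} we have $J(G)=\ve nd(d-1)^2/2$.

\subsection{Entropy basics}

We write $H$ for entropy, $h$ for the binary entropy function, and $D(\cdot\|\cdot)$ for relative entropy. A number in $[0,1]$ stands for the corresponding Bernoulli law. We use the chain rule, the superadditivity of $D(\cdot\|\mu)$ for a product measure $\mu$, and the variational inequality
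\begin{equation}\label{eq:DV}
\E_\nu f\le D(\nu\|\mu)+\log\E_\mu e^f.
\end{equation}
For $a,p\in[0,1]$ and $D=D(a\|p)$ we have the standard bounds
\begin{equation}\label{eq:pinsker}
D\ge2(a-p)^2,\qquad D\ge\frac{(a-p)^2}{2\max\{a,p\}},\qquad D\ge(\sqrt a-\sqrt p)^2 .
\end{equation}
The last of these gives
\begin{equation}\label{eq:hell}
a\le2p+2D,\qquad p\le2a+2D,\qquad p(1-p)\le4a(1-a)+2D.
\end{equation}
The second, together with $D\ge a\log(1/p)-\log2$, shows that $D/(a-p)^2\to\infty$ as $p\to0$, uniformly in $a\neq p$.

\subsection{Estimates for random \texorpdfstring{$k$}{k}-sets}

For $p\in\Pi$ let $P(p)=\mu_p(|S|=k)$. Then
\begin{equation}\label{eq:P}
c(1+V)^{-1/2}\le P(p)\le(1+cV)^{-1/2}.
\end{equation}
The lower bound follows from Chebyshev's inequality, since an integer mean is a mode~\cite{Dar}. The upper bound follows from $P(p)\le\frac1{2\pi}\int_{-\pi}^{\pi} e^{-V(1-\cos\phi)}d\phi$. Let $P_0=P(\lambda,\dots,\lambda)=\Theta(1/\sigma)$.

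We use two results on random sets of fixed size. The first is the Poincar\'e inequality for the Bernoulli--Laplace model~\cite{DS}. If $T$ is a uniform $m$-subset of a set with more than $m$ elements, then
\begin{equation}\label{eq:poincare}
\Var F(T)\le m\,\E|F(T'\cup\{a\})-F(T'\cup\{a'\})|^2,
\end{equation}
where $T'$ is a uniform $(m-1)$-subset and $a,a'$ are uniform distinct elements outside it.

\begin{proposition}[Sampford~\cite{Sam}; Br\"and\'en and Jonasson~\cite{BJ}]
For $p\in\Pi$, let $\nu_p$ be the law on $k$-sets with $\nu_p(S)\propto\mu_p(S)\sum_{v\in S}q_v$, or the point mass at $p$ if $V(p)=0$. Then $\nu_p$ has marginals $p$, and distinct coordinates have nonpositive covariance.
\end{proposition}

The rows of the covariance matrix sum to zero, so
\begin{equation}\label{eq:sampvar}
\Var_{\nu_p}\Big(\sum_v a_vS_v\Big)\le2\sum_v|a_v|^2p_vq_v .
\end{equation}

We now define the correction term. For $p\in\Pi$, put $\tau=\sigma^{-2}$ if $p\in\Omega$ and $\tau=0$ otherwise. Define $\Phi(p)$ so that
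\[
Q_p(S)=\mu_p(S)\exp\big(-\tau\langle S-p,\delta\rangle-\Phi(p)\big)
\]
is a probability measure on $k$-sets. We have $|\langle S,\delta\rangle|=|\langle S-\lambda,\delta\rangle|\le\sigma^2\sqrt\theta$ and $\langle p,\delta\rangle=\sigma^2\theta$. Hence $|\Phi-\log P|\le2$ and $Q_p\le C\sqrt d\,\mu_p$. Outside $\Omega$ we have $\Phi=\log P$. Every law $\nu$ on $k$-sets with marginals $p$ satisfies
\begin{equation}\label{eq:rowent}
H(\nu)=\sum_vh(p_v)+\Phi(p)-D(\nu\|Q_p).
\end{equation}

\begin{lemma}\label{lem:taylor}
There is $a_2=a_2(d,k)$ with $|a_2|\le C$ such that $R=\Phi-\log P_0-a_2\theta$ has the following property. Let $p,p'\in\Omega$, $x=\|p'-p\|_1/k$ and $y=\|p'-p\|_2^2/\sigma^2$. Then, with $\theta$ and $\delta$ taken at $p$,
\[
|R(p)|\le C\theta^{3/2},\qquad |R(p')-R(p)|\le C\big(\theta\|\delta\|_\infty+\|\delta\|_\infty^2/\sigma\big)x+C\big(\theta^{1/2}y+y^{3/2}\big).
\]
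\end{lemma}

\begin{proof}
Put $z=e^{i\phi}$ and $\rho_v=e^{-\delta_v/\sigma^2}-1$. On $\Omega$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
e^{\Phi(p)}=\frac{e^{\sum_v p_v\delta_v/\sigma^2}}{2\pi}\int_{-\pi}^{\pi}z^{-k}\prod_vw_v\,d\phi,\qquad w_v=1+p_v(z-1)+p_v\rho_vz .
\end{equation}
Allow $\delta$ to be complex, with $\sum\delta_v=0$ and $\|\delta\|_2^2\le0.95\sigma^2$. Then $\|p\|_2\le C\sigma$ and $\|\rho\|_2\le C/\sigma$, so $\sum|p_v\rho_v|\le C$. Therefore
\[
2\log\prod_v|w_v|\le\sum_v(|w_v|^2-1)\le-(\sigma^2-\|\delta\|_2^2)|z-1|^2+C(1+\sigma|z-1|)\le C-c\sigma^2\phi^2 .
\]
(Estimates of this type appear in~\cite{Roos}.) So $e^\Phi/P_0$ extends from $\Omega$ to an analytic function bounded by $C$ on this complex ball. It is at least $c$ on $\Omega$ by \eqref{eq:P}. By Cauchy's estimates on complex lines, the derivatives of $\Phi$ of orders $1$ to $4$ in the variable $\delta/\sigma$ have Euclidean operator norm at most $C$ on the convex set $\Omega$.

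Since $\Phi$ is symmetric and $\sum\delta_v=0$, its Taylor expansion has the form
\[
\Phi=\log P_0+a_2\theta+a_3\sum_v(\delta_v/\sigma)^3+R_4,\qquad |a_2|,|a_3|\le C,\quad \|\nabla^2R_4\|\le C\theta/\sigma^2 .
\]
In particular $|R|\le C\theta^{3/2}$ and $\|\nabla^2R\|\le C\theta^{1/2}/\sigma^2$. By symmetry, $(\partial_v-\partial_w)R_4$ vanishes when $p_v$ and $p_w$ are replaced by their average. Hence
\[
|(\partial_v-\partial_w)R(p)|\le C\sigma^{-2}\big(\theta\|\delta\|_\infty+\|\delta\|_\infty^2/\sigma\big).
\]
The coordinates of $p'-p$ sum to zero, so Taylor's theorem at $p$ gives the second bound.
\end{proof}

\section{The extremal graph}\label{sec:lower}

In this section we bound $B$ from below. Let $\xi_s$ be the size of the intersection of a fixed $k$-subset of $[d]$ with a uniform $s$-subset. Revealing a uniform $k$-set one coordinate at a time shows that
\begin{equation}\label{eq:column}
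\sum_{s=1}^d\E h(\xi_s/s)=\log\binom dk .
\end{equation}

\begin{definition}
Let $2\le s\le d$. A random vector $p=r/s\in\Pi$, with $r$ integral, is an \emph{$(s,\kappa)$-profile} if
\[
\E\sum_vg(r_v)=d\,\E g(\xi_s)\qquad\text{and}\qquad \Var\sum_vg(r_v)\le\kappa s^2k^2M^2
\]
for every $g:\{0,\dots,s\}\to\mathbb C$ whose second differences have modulus at most $M$.
\end{definition}

Such a profile has $\E\theta\le1/s$ and $\Var\theta\le C\kappa/s^2$. Consequently
\begin{equation}\label{eq:tail}
\E\big[\theta^{\alpha}\one(\theta>\tfrac3{2s})\big]\le C\kappa s^{-\alpha}\qquad\text{for }\alpha\in\{3/2,2\}.
\end{equation}

We generate a $k$-factor of $K_{d,d}$ row by row. Start with $r=(k,\dots,k)$. For $s=d,d-1,\dots,1$, put $p^{(s)}=r/s$, draw a row $S$ from $\nu_{p^{(s)}}$, and replace $r$ by $r-S$. The row contains every $v$ with $r_v=s$ and no $v$ with $r_v=0$. So $p^{(s)}\in\Pi$ throughout, and the process ends with $r=0$.

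\begin{lemma}\label{lem:samp}
For $s\ge2$, the vector $p^{(s)}$ is an $(s,C/d)$-profile.
\end{lemma}

\begin{proof}
Given the whole history, $r_v$ decreases with probability $r_v/s$. So each column is a uniform $k$-set, and $r_v=sp_v^{(s)}$ has the law of $\xi_s$. Moreover, the increments of the Doob martingale of $g(r_v)$ have the form $a_v(S_v-p_v)$, with $a_v$ determined by the history. Summing \eqref{eq:sampvar} over the steps gives $\Var\sum_vg(r_v)\le2d\Var g(\xi_s)$.

Since $\sum r_v$ is constant, we may subtract a linear function from $g$ so that $g$ vanishes at $r_0=\lfloor\lambda s\rfloor$ and at $r_0+1$. Then
\[
\E|g(\xi_s)|^2\le M^2\,\E\big[(\xi_s-r_0)^2(\xi_s-r_0-1)^2\big]\le CM^2(\lambda s)^2 .
\]
Here we use factorial moments if $\lambda s<1$, and the fourth central moment otherwise.
\end{proof}

Let $\Phi_0=\Phi$ on $\Omega$, and $\Phi_0=\log P_0$ on $\Pi\setminus\Omega$. The mean of $\Phi_0$ is almost the same for all profiles.

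\begin{lemma}\label{lem:profile}
For $2\le s\le d$ there is a number $\gamma_s=\gamma_s(d,k)$ such that every $(s,\kappa)$-profile $p$ satisfies $|\E\Phi_0(p)-\gamma_s|\le C\kappa s^{-3/2}$.
\end{lemma}

\begin{proof}
Let $\cA$ be the event that $p\in\Omega$ and, if $s>200k^4$, also $\|\delta\|_\infty\le1/10$. Note that $\|\delta\|_\infty>1/10$ implies $\theta>1/(100k)$. So \eqref{eq:tail} with $\alpha=2$ gives $\Pr[\cA^c]\le C\kappa s^{-3/2}$.

For $\rho\in[0,1]$ and $|\phi|<\pi$, put
\[
\psi(\rho,\phi)=\log(1-\rho+\rho e^{\zeta})-\rho\zeta,\qquad \zeta=i\phi-(\rho-\lambda)/\sigma^2,
\]
using the principal logarithm. Then $\operatorname{Re}\psi\le C(\rho-\lambda)^2/\sigma^4-c\rho(1-\rho)\phi^2$. If $s>200k^4$, then $\lambda<1/200$. In that case we multiply $\psi$ by a fixed smooth cutoff in $\rho$, with values in $[0,1]$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,1]$.

Let $F(\phi)=\sum_v\psi(p_v,\phi)$. Its mean $\bar F(\phi)$ is the same for all profiles. We always have $\operatorname{Re}F\le C$. On $\cA$ we have $\operatorname{Re}F\le C-ck\phi^2$, and $e^{\Phi}=\frac1{2\pi}\int e^F d\phi$ by \eqref{eq:fourier}. The profile of Lemma~\ref{lem:samp} has $\Pr[\cA]\ge1/2$, so also $\operatorname{Re}\bar F\le C-ck\phi^2$.

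Next we bound the variance of $F$. Suppose that $|\phi|\le\pi/2$ or that the cutoff is present. Then the argument of the logarithm stays away from zero. The function $\log(1-\rho+\rho e^\zeta)-\rho\zeta$ vanishes to second order at $\zeta=0$, so $|\partial_\rho^2\psi|\le C(\phi^2+1/k)$. Hence $\Var F\le C\kappa s^{-2}(1+k\phi^2)^2$.

In the remaining case $s\le200k^4$ and $|\phi|>\pi/2$. Here we use $|\psi|\le C\log\frac{2\pi}{\pi-|\phi|}$, which gives $\Var F\le C\kappa s^{-2}k^{18}\log^2\frac{2\pi}{\pi-|\phi|}$. Combining the two cases,
\[
U=\sqrt k\int_{-\pi}^{\pi}|F-\bar F|^2e^{-ck\phi^2}d\phi\qquad\text{satisfies}\qquad \E U\le C\kappa/s^2 .
\]

Expand $e^F$ to first order around $\bar F$. On $\cA$ we get $e^\Phi/P_0=\Psi_s+U_1+O(U)$, where
\[
\Psi_s=\frac1{2\pi P_0}\int e^{\bar F}d\phi,\qquad U_1=\frac1{2\pi P_0}\int e^{\bar F}(F-\bar F)\,d\phi .
\]
Both quantities are real, $\E U_1=0$, and $U_1^2\le CU$. On $\cA$ we also have $c\le e^\Phi/P_0\le C$. The profile of Lemma~\ref{lem:samp} has an outcome in $\cA$ with $U\le C/d$, so $c\le\Psi_s\le C$ as well. It follows that $\Phi=\log\Psi_s+U_1/\Psi_s+O(U)$ on $\cA$.

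Put $\gamma_s=\log(P_0\Psi_s)$, and read the last expansion as one for $\Phi-\log P_0$, the logarithm of $e^\Phi/P_0$. Off $\cA$ we have $|\Phi_0-\gamma_s|\le C$. Finally, $|\E U_1\one_{\cA}|\le(\E U_1^2\Pr[\cA^c])^{1/2}\le C\kappa s^{-3/2}$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\log B\ge d\log\binom dk+\sum_{s=2}^d\gamma_s-C/d$.
\end{proposition}

\begin{proof}
The chain rule gives $\log B\ge\sum_s\E H(\nu_{p^{(s)}})$. Fix $s\ge2$ and write $p=p^{(s)}$. By \eqref{eq:column} and Lemmas~\ref{lem:samp} and~\ref{lem:profile}, it suffices to prove
\begin{equation}\label{eq:goal}
\E H(\nu_p)\ge\E\Big[\sum_vh(p_v)+\Phi_0(p)\Big]-\frac C{ds^2}.
\end{equation}

Suppose that $p\in\Omega$, and let $w=\langle S,\delta\rangle/\sigma^2$, so that $|w|\le\sqrt\theta$. Since $\sum_{v\in S}q_v=\sigma^2(1-w)$, the ratio $\nu_p/Q_p$ is proportional to $e^{f(w)}$, where $f(w)=w+\log(1-w)$. Here $f$ is bounded and $|f'|\le C\sqrt\theta$. Thus
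\[
D(\nu_p\|Q_p)=\log\E_{\nu_p}e^{-(f-\E_{\nu_p}f)}\le C\theta\Var_{\nu_p}w .
\]
By \eqref{eq:sampvar}, $\Var_{\nu_p}w\le2\sigma^{-4}\sum_vp_v(p_v-a)^2$ for every real $a$. The size-biased version of $\xi_s$ is one plus a hypergeometric variable of variance at most $\lambda s$. Taking $as$ to be its mean, we obtain $\E\Var_{\nu_p}w\le2d\lambda^2/(s\sigma^4)\le8/(ds)$. We use this when $\theta\le3/(2s)$. Otherwise we use $\Var_{\nu_p}w\le\theta$ and \eqref{eq:tail}. Together these give $\E[D(\nu_p\|Q_p)\one(p\in\Omega)]\le C/(ds^2)$.

The event $p\notin\Omega$ has probability at most $C/(ds^2)$. If $V>0$, the normalizing constant of $\nu_p$ is
\[
\sum_vp_vq_v\,\mu_p(|S\setminus\{v\}|=k-1)=\tfrac12\E_{\mu_p}\big||S|-k\big|\ge\frac{V}{2\sqrt{1+3V}},
\]
by H\"older's inequality and the fourth moment. Jensen's inequality then gives $H(\nu_p)\ge\sum h(p_v)+\log P_0-C$, which is trivial if $V=0$. Now \eqref{eq:goal} follows from \eqref{eq:rowent}.
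\end{proof}

\section{Kahn--Lov\'asz theorem for \texorpdfstring{$k$}{k}-factors}\label{sec:upper}

Both main theorems reduce to the following statement, which is proved in Section~\ref{sec:blocks}.

\begin{theorem}\label{thm:bip}
Every $n$-vertex $d$-regular bipartite graph $G$ satisfies
\begin{equation}\label{eq:bip}
\log N_k(G)\le\frac n{2d}\log B-\frac{cL}{d^4}J(G).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Since $N_k(G)=N_{d-k}(G)$, we may assume that $k\le d/2$. As in~\cite{AF}, we pass to the bipartite double cover $G\times K_2$. Its $k$-factors are the sets of arcs of $G$ with all in- and out-degrees $k$.

Fix disjoint edge sets $E_1,E_2$ such that $d_{E_1}(v)+2d_{E_2}(v)=2k$ for all $v$. Ordered pairs of $k$-factors of $G$ with symmetric difference $E_1$ and intersection $E_2$ correspond to subgraphs of $E_1$ containing exactly half of the edges at each vertex. Factors of $G\times K_2$ that use exactly the edges of $E_1$ once and those of $E_2$ twice correspond to Eulerian orientations of $E_1$. Borb\'enyi and Csikv\'ari~\cite{BC} proved that there are at least as many such orientations as such subgraphs. Hence $N_k(G)^2\le N_k(G\times K_2)$. Since $J(G\times K_2)=2J(G)$, Theorem~\ref{thm:bip} gives the result.
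\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take two copies of $G$ and join the two copies of each vertex of degree less than $d$. Repeating this, we obtain a $d$-regular graph $G'$ spanned by $m$ disjoint copies of $G$, for some $m$. By Theorem~\ref{thm:stab}, $N_k(G)^m\le N_k(G')\le B^{mn/(2d)}$. Equality forces $J(G')=0$, so that $G'$ is a union of copies of $K_{d,d}$. Every edge of $G'$ then lies in a $k$-factor, so equality also requires that no edge was added. The converse is clear.
\end{proof}

\subsection{An entropy identity}

From now on $G$ is as in Theorem~\ref{thm:bip}, and $X$ is a uniform random $k$-factor of $G$. For a row $u$, let $X_u\subseteq N(u)$ be its neighborhood in $X$. Give the rows independent uniform labels in $[0,1]$. At time $t$, the rows with label at most $t$ are \emph{hidden}, and the others are \emph{revealed}. Let $\cF$ be the information consisting of the labels and of $X_i$ for all revealed rows $i$.

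A column $v$ has $s_v$ hidden neighbors, of which $r_v$ are joined to it in $X$. Both numbers are determined by $\cF$. For an edge $uv$ with $u$ hidden, put
\[
p_v=r_v/s_v,\qquad \hp_{uv}=\Pr[uv\in X\mid\cF].
\]
When a row $u$ is under discussion, $t$ is its label, and $p,\hp$ are the resulting vectors indexed by $N(u)$. Note that $\hp\in\Pi$, whereas $p$ need not lie in $\Pi$. Define
\[
D_u=\sum_{v\in N(u)}D(\hp_v\|p_v),\qquad K_u=D\big(\mathrm{law}(X_u\mid\cF)\,\|\,Q_{\hp}\big),\qquad \cD_{uv}=\E D(\hp_v\|p_v).
\]
The \emph{loss} of $u$ is $\cS_u=\E[D_u+K_u]$, and $\cS=\sum_u\cS_u$. We also put $y_1=\|\hp-p\|_2^2/\sigma^2$. By \eqref{eq:pinsker}, $y_1\le D_u/k$.

Given $X$, the neighbors of a column $v$ are in uniformly random order. Hence, for every function $f$,
\[
\sum_{u\in N(v)}\E f(p_v)=\sum_{s=1}^d\E f(\xi_s/s),\qquad \sum_{u\in N(v)}\E[f(p_v)(\hp_v-p_v)]=0 .
\]
We have $h(\hp_v)=h(p_v)+h'(p_v)(\hp_v-p_v)-D(\hp_v\|p_v)$ if $0<p_v<1$, and $\hp_v=p_v$ otherwise. So the chain rule, \eqref{eq:rowent} and \eqref{eq:column} give
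\begin{equation}\label{eq:identity}
\log N_k(G)=\frac n2\log\binom dk+\sum_u\E\Phi(\hp)-\cS .
\end{equation}
In the same way,
\begin{equation}\label{eq:theta}
\sum_u\E\theta(\hp)=\sum_u\E[\theta(p)+y_1].
\end{equation}

We record some concentration estimates. Let $t_0=L^{3/2}/d$. Given $X$ and $t\ge t_0$, Bernstein's inequality shows that outside a negligible event, for all $v\in N(u)$,
\begin{equation}\label{eq:early}
\frac{td}2\le s_v\le2td,\qquad |p_v-\lambda|\le C\Big(\sqrt{\frac{\lambda L}{td}}+\frac L{td}\Big),\qquad \frac k4\le\sum_{w\in N(u)}p_w\le4k .
\end{equation}
For the last bound, note that $\sum_w r_w$ has mean $k+t(d-1)k$ and that each row contributes at most $k$ to it. These bounds imply $\theta(p)\le CL^{-1/4}$ and $V(p)\ge ck$. Also, $s_v(p_v-\lambda)$ is minus the sum of $X_{iv}-\lambda$ over the revealed rows $i\in N(v)$. So for $t\ge1/4$,
\begin{equation}\label{eq:second}
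\E[(p_v-\lambda)^2\mid t]\le C(1-t)\lambda/d+e^{-cd}.
\end{equation}

Finally, we measure how far $G$ and $X$ are from the complete case near an edge $uv$, where $u$ is the row. Put
\[
\ell(uv)=\sum_{a\in N(v)}|X_a\setminus N(u)|,\qquad \ell'(uv)=\sum_{a\in N(v)}|X_u\setminus N(a)|,\qquad
\epsilon(uv)=\frac{j(uv)}{d^2}+\frac{\E[\ell(uv)+\ell'(uv)]}{dk},
\]
and let $\cE=\sum_{uv}\epsilon(uv)\ge J(G)/d^2$. Note that $\ell(uv)$ is also the number of edges of $X$ from $N(u)$ to rows outside $N(v)$. The rest of this section proves the following two lemmas.

\begin{lemma}\label{lem:compare}
We have $\displaystyle\log N_k(G)\le\frac n{2d}\log B-\frac{\cS}2+\frac{CL_0}{d^2}\big(L^{7/8}\cE+n\big)$.
\end{lemma}

\begin{lemma}\label{lem:loss}
We have $\cS\ge cL\cE/d^2-n/d^3$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:compare}}

Fix a row $u$ and choose $v_0\in N(u)$ uniformly and independently. Put $A=N(v_0)$ and $s=s_{v_0}$, so that $s$ is uniform on $[d]$. Write $j,\ell,\ell',\epsilon$ for the values at $uv_0$. Estimates that involve $\epsilon$ are conditional on $v_0$.

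The restriction of $X$ to $A\times N(u)$ is a $d\times d$ matrix with line sums at most $k$ and with $dk-\ell$ ones. We turn it into a $0$--$1$ matrix $Y$ with all line sums $k$, changing at most $3\ell$ entries and none in row $u$. If some zero lies in a deficient row and a deficient column, we change it to a one. Otherwise, take a deficient row $a$, a deficient column $v$, and a zero at $av'$. Outside row $a$, column $v'$ has $k$ ones and column $v$ has at most $k-2$. So some row other than $u$ has a one at $v'$ and a zero at $v$. We swap these two entries and put a one at $av'$. After $\ell$ such steps we obtain $Y$, which depends only on $X,u,v_0$.

Let $p^0\in\Pi$ be the average of the $s$ hidden rows of $Y$, and put
\[
x=\|\hp-p^0\|_1/k,\qquad y=\|\hp-p^0\|_2^2/\sigma^2,\qquad y_2=\|p-p^0\|_2^2/\sigma^2 .
\]

We will resample two rows $a,a'$, as in~\cite{Ver}. Let $I$ be the set of their common neighbors that are joined in $X$ to exactly one of them. Condition on $I$ and on all of $X$ except the edges between $\{a,a'\}$ and $I$. Then $X_a\cap I$ is a uniform subset of $I$ of a determined size, and
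\begin{equation}\label{eq:resample}
\big||X_a\cap I|-|X_{a'}\cap I|\big|\le\ell_{aa'}:=|X_a\setminus N(a')|+|X_{a'}\setminus N(a)|\le 2k .
\end{equation}

\begin{claim}\label{clm:profile}
Given $X$, $v_0$ and $s\ge2$, the vector $p^0$ is an $(s,\kappa)$-profile, where $\kappa$ does not depend on $s$ and $\sum_u\E\kappa\le C(\cE+n)/d$.
\end{claim}

\begin{proof}
The identity for the mean holds because $Y$ has column sums $k$ and row $u$ has $k$ ones. Extend $g$ linearly to $\mathbb Z$, and let $F=\sum_vg(sp_v^0)$. We regard $F$ as a function of the smaller of the two sets of hidden and of revealed rows in $A\setminus\{u\}$. This is a uniform set of size at most $\min\{s,d/2\}$. Write $\nabla_{aa'}$ for the difference in \eqref{eq:poincare}. Applying \eqref{eq:poincare} twice gives
\[
\Var F\le s\,\E\big|\E[\nabla_{aa'}F\mid a,a']\big|^2+s^2\,\E|\nabla_{bb'}\nabla_{aa'}F|^2 .
\]

We have $\nabla_{aa'}F=\sum_v(Y_{av}-Y_{a'v})g'_v$, where $\pm g'_v$ is a first difference of $g$. When $Y_{av}\ne Y_{a'v}$, the conditional mean of $g_v'$ depends only on $Y_{uv}$. Its two values differ by at most $M$, since the arguments can be coupled to differ by at most one. The rows of $Y$ have equal sums, so $|\E[\nabla_{aa'}F\mid a,a']|\le M|\langle Y_u,Y_a-Y_{a'}\rangle|$.

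Similarly, $\nabla_{bb'}\nabla_{aa'}F=\sum_v(Y_{av}-Y_{a'v})(Y_{bv}-Y_{b'v})g''_v$, where $|g_v''|\le M$ and $g''_v$ depends only on the rest of the random set. Condition on that rest. At the cost of a constant factor, we may average the square over all $(a,a',b,b')\in A^4$. With $\Xi=(Y_{av}-\lambda)$, this average is at most $4M^2\|\Xi^{\mathsf T}\Xi\|_F^2/d^2=4M^2\|\Xi\Xi^{\mathsf T}\|_F^2/d^2$. So we may take
\[
\kappa=\frac C{k^2}\Big(\avg_{a\in A}(\langle Y_u,Y_a\rangle-\lambda k)^2+\avg_{i,a\in A}(\langle Y_i,Y_a\rangle-\lambda k)^2\Big).
\]

Let $c_{ia}=|X_i\cap X_a|$. Since $\sum_{a\in A}\|X_a-Y_a\|_1\le4\ell$, replacing $\langle Y_i,Y_a\rangle$ by $c_{ia}$ changes $\kappa$ by at most $C\ell/(dk)$. Fix $i\in A$, and let $\bar c_i$ be the average of $c_{ia}$ over $a\in A\setminus\{i\}$. Then
\[
k(k-1)-\ell(iv_0)\le(d-1)\bar c_i\le k(k-1),
\]
so $\bar c_i\le\lambda k$ and $(\bar c_i-\lambda k)^2\le Ck(k+\ell(iv_0))/d$. Now resample two rows $a,a'\ne i$. By \eqref{eq:resample}, $c_{ia}-c_{ia'}$ has conditional mean at most $2\ell_{aa'}$ in modulus, and conditional variance at most $c_{ia}+c_{ia'}$. Thus $\E(c_{ia}-c_{ia'})^2\le\E[c_{ia}+c_{ia'}+8k\ell_{aa'}]$. Averaging over $a,a'$ and $i$ gives
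\[
\avg_{i,a\in A}\E(c_{ia}-\lambda k)^2\le\frac{Ck}d\Big(k+\avg_{i\in A}\E\ell(iv_0)\Big),
\]
where the terms $a=i$ contribute at most $k^2/d$. Hence the average of $\E\kappa$ over the edges at $v_0$ is at most $C$ times the average of $\epsilon+1/d$. Summing over $v_0$ proves the claim.
\end{proof}

\begin{claim}\label{clm:dist}
We have $\E[x\mid s]\le C\epsilon$ and $\E[y_2\mid t]\le C\epsilon/(1+td)$.
\end{claim}

\begin{proof}
Given $s$, every row other than $u$ is hidden with probability at most $s/d$. Let $\bar p$ be the average of $X_a\cap N(u)$ over the hidden $a\in A$. Then
\[
\E[\|\bar p-p^0\|_1\mid s]\le3\E\ell/d,\qquad \E[\|\bar p-r/s\|_1\mid s]\le\E\ell/d .
\]
Since $r/s$ is determined by $\cF$, the second bound also holds with $\E[\bar p\mid\cF]$ in place of $\bar p$. For hidden $a$, resampling gives $\|\E[X_u-X_a\mid\cF]\|_1\le2\E[\ell_{ua}\mid\cF]$. As $\sum_{a\in A}\ell_{ua}=\ell+\ell'$, the mean of $\|\hp-\E[\bar p\mid\cF]\|_1$ given $s$ is at most $2\E[\ell+\ell']/d$. The triangle inequality gives the first bound.

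Now condition on $X$ and $t$, and fix $v\in N(u)$. Call a row $i\in A\cap N(v)$ \emph{shared} if $X_{iv}=Y_{iv}$. Row $u$ is shared. Given which shared rows are hidden, $p_v$ and $p^0_v$ have the same law. So the Efron--Stein inequality gives $\E(p_v-p_v^0)^2\le4t\sum_i\E(\nabla_ip_v)^2$, where $i$ runs over the unshared rows of $N(v)$ and $\nabla_i$ is the effect of hiding $i$.

Let $s',p'$ be the values of $s_v,p_v$ when $i$ is revealed. Then $\nabla_ip_v=(X_{iv}-p')/(s'+1)$ and $\E[p'\mid s']\le X_{uv}+2\lambda$. Hence
\[
\E(\nabla_ip_v)^2\le C(X_{iv}+X_{uv}+\lambda)/(1+td)^2.
\]
Summed over all $v$ and all unshared $i$, the numerators total at most $C(\ell+\ell'+\lambda j)$. This gives the second bound.
\end{proof}

When $\hp$ is almost a $0$--$1$ vector, $\Phi(\hp)-\log P_0$ can be of order $\log k$. We treat this separately. Let $c_1>0$ be a small absolute constant. Put $\Lambda=0$ if $k<L^{10}$, and otherwise put
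\[
\Lambda=L\,\one\big(s\ge2,\ V(\hp)\le k/L^5\big)-c_1\one(s=1)\min\{1,V(\hp)\}.
\]

\begin{claim}\label{clm:deg}
We have $\E\Lambda\le\cS_u/4+d^{-5}$.
\end{claim}

\begin{proof}
Let $k\ge L^{10}$. Write $V=V(p)$, and let $w$ be the number of $v\in N(u)$ with $s_v\ge2$. By \eqref{eq:hell}, $V\le4V(\hp)+2D_u$. So the average of $\Lambda$ over $v_0$ is at most $\Lambda'+D_u/8$, where
\[
\Lambda'=\frac{Lw}d\one(V\le5k/L^5)-\frac{c_1}4\Big(1-\frac wd\Big)\min\{1,V\}.
\]
If $t\ge t_0$, then $\Lambda'\le0$ outside a negligible event, by \eqref{eq:early}. If $t<t_0$, then all $s_v\le L^2$ outside a negligible event. Since $Lt_0=o(1)$, it suffices to show that for fixed labels with all $s_v\le L^2$,
\begin{equation}\label{eq:deggoal}
\E_X\Lambda'\le CL(\cS_u+d^{-9}).
\end{equation}
For each of the $w$ columns, choose a hidden neighbor $i_v\ne u$. Let $N$ count those $v$ with $X_{uv}\ne X_{i_vv}$. Then $V\ge N/(2L^2)$, and $N$ is a function of $X$ alone.

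We study $N$ using a fresh set of labels, to which $t,p,\hp,\cF,D_u,K_u$ now refer. Let $\cA$ be the event that $t\in[1/4,1/2]$, that $p_vq_v\ge\lambda/4$ for all $v$, and that $i_v$ is revealed for at least $w/4$ of the columns. This event is determined by $\cF$. By \eqref{eq:early} and Markov's inequality, $\Pr[\cA\mid X]\ge c$.

Let $N'\le N$ count only the columns with $i_v$ revealed, and let $m=\E[N'\mid\cF]$. Each such column contributes at least $\hp_v(1-\hp_v)$ to $m$. So $m\ge c\lambda w-D_u$ on $\cA$, by \eqref{eq:hell}. If $X_u$ had law $\mu_{\hp}$, then $N'$ would be a sum of independent indicators with the same mean $m$, and $\exp(|N'-m|/2-m/4)$ would have mean at most $2$. Since $Q_{\hp}\le C\sqrt d\,\mu_{\hp}$, inequality \eqref{eq:DV} gives
\[
\E\big[(|N'-m|-m/2-L^2)_+\,\big|\,\cF\big]\le2K_u+d^{-9}.
\]
If $m\ge8L^2$, this implies $\Pr[N'\le m/4\mid\cF]\le2K_u+d^{-9}$. If $m<8L^2$, it implies $\E[\min\{N',13L^2\}\mid\cF]\ge m-2K_u-d^{-9}$. Averaging over $\cA$, we obtain
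\begin{align*}
\E\min\{1,N/L^2\}&\ge c\min\{1,\lambda w/L^2\}-C(\cS_u+d^{-9}),\\
\Pr[N\le c\lambda w]&\le C(\cS_u+d^{-9})\qquad\text{if }\lambda w\ge L^3 .
\end{align*}
If $w\le d/L^2$, then $Lw/d\le L^{-1}\min\{1,\lambda w/L^2\}$, and the first bound gives \eqref{eq:deggoal}. If $w>d/L^2$, then $N>c\lambda w$ implies $V\ge ck/L^4>5k/L^5$, and the second bound gives \eqref{eq:deggoal}.
\end{proof}

We now combine the claims. Write $\theta^0,\delta^0$ for the values at $p^0$. When $s=1$, read $\Phi_0(p^0)$ as $0$. Put
\[
\Delta=\Phi(\hp)-\Phi_0(p^0)-a_2\big(\theta(\hp)-\theta^0-y_1\big).
\]
Since $p_v$ and $p^0_v$ have the same law, \eqref{eq:theta} shows that the last bracket has total expectation zero. So \eqref{eq:identity}, Lemma~\ref{lem:profile}, Claim~\ref{clm:profile} and Proposition~\ref{prop:lower} give
\begin{equation}\label{eq:Deltasum}
\log N_k(G)\le\frac n{2d}\log B-\cS+\sum_u\E\Delta+\frac{C(\cE+n)}{d^2}.
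\end{equation}
Define
\[
\omega=\min\Big\{\frac1{\sqrt s},\frac{\|\delta^0\|_\infty}s+\frac{\|\delta^0\|_\infty^2}\sigma\Big\},\qquad
\beta=(\theta^0)^{3/2}\one(\theta^0>\tfrac3{2s}),\qquad y_3=y_2\min\{1,\sqrt{\theta^0+y_2}\}.
\]

\begin{claim}\label{clm:Delta}
We have $\Delta\le\Lambda+D_u/4+C\omega x+CL_0(\beta+y_3)$.
\end{claim}

\begin{proof}
We first prove the bound with $CL_0y_1$ in place of $D_u/4$.

Let $s=1$. Then $\theta^0=1$, $\omega\ge1/2$ and $|\theta(\hp)-1|\le Cx$. If $\hp\notin\Omega$, then $\Phi(\hp)\le\Lambda$ by \eqref{eq:P}. If $\hp\in\Omega$, then $x\ge c$ and $\Phi(\hp)\le2$. The bound follows in both cases.

Let $s\ge2$. Since $y\le4$ and $y\le4\max\{y_1,y_2\}$, we have $\sqrt{\theta^0}\,y+y^{3/2}\le C(y_1+y_3)$. If $\hp,p^0\in\Omega$, then $\Delta=R(\hp)-R(p^0)+a_2y_1$. When $\beta=0$ we apply the second bound of Lemma~\ref{lem:taylor} at $p^0$. When $\beta>0$, the first bound gives $|R(\hp)|+|R(p^0)|\le C(\beta+y^{3/2})$. If one of $\hp,p^0$ lies outside $\Omega$, then $\beta+y^{3/2}\ge c$, because $\beta=0$ forces $\theta^0\le3/4$. In that case \eqref{eq:P} gives
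\[
\Delta\le C+\tfrac12\log\frac{1+k}{1+V(\hp)}+Cy_1\le CL_0+\Lambda+Cy_1,
\]
which suffices.

It remains to absorb $CL_0y_1$. This term is at most $D_u/4$ if $k$ exceeds a large constant, since $y_1\le D_u/k$. The same holds if all $p_v$ are below a small constant, by the remark after \eqref{eq:hell}. Otherwise $k\le C$ and $\theta(p)\ge c$. Then $\theta^0+y_2\ge c$, so $y_2\le Cy_3$. We also have $y_1\le2y+2y_2$ and $y\le Cx\le C$. If $y_2\ge c$, we are done. Otherwise $\theta^0\ge c$, so either $\beta\ge c$, or $s\le C$ and $\omega\ge c$. In every case $y_1\le C(\omega x+\beta+y_3)$.
\end{proof}

By \eqref{eq:tail}, $\E\beta\le C\E\kappa/d$. For $s\ge L^{3/2}$, Bernstein's inequality gives $\|\delta^0\|_\infty\le C(\sqrt{\lambda L/s}+L/s)$ outside a negligible event. So Claim~\ref{clm:dist} yields
\[
\E[\omega x]\le\frac{C\epsilon}d\Bigg(\sum_{s<L^{3/2}}\frac1{\sqrt s}+\sum_{L^{3/2}\le s\le d}\Big(\frac{L^{-1/4}}s+\frac{\lambda L}{\sigma s}+\frac{L^2}{s^2}\Big)\Bigg)+d^{-10}\le\frac{C\epsilon L^{3/4}}d+d^{-10}.
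\]
For $t\ge t_0$ we have $\theta^0+y_2\le CL^{-1/4}$ outside a negligible event. Hence
\[
\E y_3\le C\epsilon\Big(\int_0^{t_0}\frac{dt}{1+td}+L^{-1/8}\int_{t_0}^1\frac{dt}{1+td}\Big)+d^{-10}\le\frac{C\epsilon L^{7/8}}d+d^{-10}.
\]
Averaging $\epsilon$ over $v_0$ and summing over $u$ gives $\cE/d$. Lemma~\ref{lem:compare} now follows from \eqref{eq:Deltasum} and Claims~\ref{clm:deg} and~\ref{clm:Delta}. \qed

\subsection{Proof of Lemma~\ref{lem:loss}}

We first show that a row of small loss fluctuates as much as a uniform $k$-set does. For $t\ge1/2$ we have $\E[p_v\mid t]\ge\lambda\,\E[1-1/s_v\mid t]\ge\lambda/2$. So \eqref{eq:hell} gives, for every edge $e$,
\begin{equation}\label{eq:marginal}
\Pr[e\in X]\ge\lambda/4-2\cD_e .
\end{equation}
For $I\subseteq N(u)$ let $z_u(I)=|X_u\cap I|-\lambda|I|$. Let $c_2>0$ be a small absolute constant. Call $I$ \emph{rigid} if $|I|\le d/2$ and
\[
\E z_u(I)^2<c_2\lambda|I|-\sum_{v\in I}\cD_{uv}.
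\]

\begin{lemma}\label{lem:rigid}
Every family of pairwise disjoint rigid subsets of $N(u)$ has at most $CL\cS_u$ members.
\end{lemma}

\begin{proof}
Let $\mathrm{Unif}$ be the uniform law on $k$-subsets of $N(u)$, and fix a constant $0<\alpha\le1/2$. We have $\Phi(\hp)\ge\log P_0-C\theta(\hp)$ and $dh(\lambda)+\log P_0=\log\binom dk$. Conditioning reduces entropy, so \eqref{eq:rowent} gives
\[
D(X_u\|\mathrm{Unif})\le\E\Big[\sum_vD(\hp_v\|\lambda)+C\theta(\hp)+K_u\Bigm|t\ge1-\alpha\Big].
\]
By \eqref{eq:DV}, $D(\hp_v\|\lambda)\le2D(\hp_v\|p_v)+(p_v-\lambda)^2/(\lambda(1-\lambda))$. Also $\theta(\hp)\le2\theta(p)+2D_u$. With \eqref{eq:second} we obtain
\begin{equation}\label{eq:unif}
D(X_u\|\mathrm{Unif})\le C\alpha+C\cS_u/\alpha .
\end{equation}

If $\lambda|I|\le1/2$, then $z_u(I)^2\ge|X_u\cap I|/4$, so $I$ is not rigid by \eqref{eq:marginal}. Suppose that $\lambda|I|>1/2$. Under both $\mathrm{Unif}$ and the product measure $\mu_\lambda$, the Paley--Zygmund inequality shows that $z_u(I)^2\ge\lambda|I|/8$ with probability at least $c$. If $I$ is rigid, the true probability of this event is at most $8c_2$. So the law of $X_u\cap I$ has relative entropy at least $c$ with respect to the marginals of both measures.

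Taking $\alpha$ small in \eqref{eq:unif}, we see that $\cS_u\ge c$ whenever a rigid set exists. By superadditivity, the number of disjoint rigid sets is then at most
\[
CD(X_u\|\mu_\lambda)=C\big(D(X_u\|\mathrm{Unif})-\log P_0\big)\le C(L+\cS_u)\le CL\cS_u. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
For distinct rows $u,i$, put $m_{ui}=|N(u)\cap N(i)|$ and $z_{ui}=z_u(N(u)\cap N(i))$. Let $\cZ=\sum_{u\ne i}\E z_{ui}^2$, where the sum is over ordered pairs. Double counting gives
\[
J(G)=\sum_{u\ne i}m_{ui}(d-m_{ui}),\qquad \sum_{uv}\ell(uv)=\sum_{uv}\ell'(uv)=\sum_{u\ne i}|X_u\cap N(i)|\,(d-m_{ui}).
\]
By integrality, $|X_u\cap N(i)|\le2\lambda m_{ui}+4z_{ui}^2$. Hence $\cE\le C(J(G)/d^2+\cZ/k)$.

Let $I_{ui}$ be the smaller of $N(u)\cap N(i)$ and $N(u)\setminus N(i)$. Then $z_u(I_{ui})=\pm z_{ui}$ and $|I_{ui}|\ge m_{ui}(d-m_{ui})/d$. Since $\sum_im_{ui}\le d^2$, each $v\in N(u)$ lies in at most $3d$ of these sets, and their total size is at most $d^2$. By Lemma~\ref{lem:rigid}, at most $CL\cS$ rows have a rigid set. Summing over the other rows gives $\cZ\ge c_2\lambda J(G)/d-3d\cS-CdkL\cS$. Therefore
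\begin{equation}\label{eq:EZ}
\cE\le C\cZ/k+CdL\cS .
\end{equation}

It remains to bound $\cZ$. Condition on $X$ and on $t\in[t_0,1/2]$. Let
\[
O_u=\sum_{v\in N(u)}(p_v-\lambda)=\sum_{v\in N(u)}(p_v-\hp_v).
\]
By \eqref{eq:pinsker}, \eqref{eq:early} and Cauchy--Schwarz, $O_u^2\le CkD_u$ outside a negligible event.

Let $v\in N(u)\cap N(i)$, and suppose that $m$ of the other $d-2$ neighbors of $v$ are hidden. Then hiding $i$ changes the mean of $p_v$ by
\[
\frac{X_{iv}-\lambda}{m+2}-\frac{(X_{uv}-\lambda)-\frac m{d-2}(X_{uv}+X_{iv}-2\lambda)}{(m+1)(m+2)} .
\]
So hiding $i$ changes the mean of $O_u$ by $\alpha_1z_{iu}+\alpha_2z_{ui}$, where $\alpha_1\ge1/(2td)$ and $|\alpha_2|\le C/(td)^2$ depend only on $t$ and $d$. Bessel's inequality gives $\E O_u^2\ge t(1-t)\sum_i(\alpha_1z_{iu}+\alpha_2z_{ui})^2$. Summing over $u$ and averaging over $X$, we get $\sum_u\E[O_u^2\mid t]\ge c\cZ/(td^2)$. Integrating over $t\in[t_0,1/2]$ yields
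\[
\cS+n/d^3\ge cL\cZ/(kd^2).
\]
Together with \eqref{eq:EZ} and $dL\le d^2/L$, this proves the lemma.
\end{proof}

\section{Almost complete blocks}\label{sec:blocks}

Lemmas~\ref{lem:compare} and~\ref{lem:loss} give
\begin{equation}\label{eq:almost}
\log N_k(G)\le\frac n{2d}\log B-\frac{cL}{d^4}J(G)-\frac{\cS}4+\frac{CL_0n}{d^2}.
\end{equation}
In this section we remove the last term.

Let $\eta>0$ be a small constant. A \emph{block} of \emph{defect} $j\le\eta d$ is a set $W$ of $d$ rows and $d$ columns that induces $K_{d,d}$ minus $j$ edges. The set $\partial W$ of edges leaving $W$ consists of $j$ edges at its rows and $j$ edges at its columns. Give these the signs $\chi_e=1$ and $\chi_e=-1$, respectively. Every $k$-factor $X$ satisfies
\begin{equation}\label{eq:flux}
\sum_{e\in\partial W}\chi_eX_e=0 .
\end{equation}
Distinct blocks are disjoint. Indeed, $K_{d,d}$ is $d$-edge-connected, so a block that splits another one would have at least $(1-\eta)d>2\eta d$ edges leaving it. Every edge $uv$ with $j(uv)\le\eta d$ lies in the block $N(u)\cup N(v)$.

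\begin{lemma}\label{lem:flux}
For all sufficiently small $\eta$, the following hold with $C$ independent of $\eta$.
\begin{enumerate}
\item There are at most $C(d/k+L)\cS$ blocks of positive defect.
\item If $\eta k\le1/200$ and $j_0\ge1$, there are at most $Cd\cS/(k\sqrt{j_0})$ blocks of defect at least $j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ have defect $j\ge1$, and put $\cD(W)=\sum_{e\in\partial W}\cD_e$. Then $\sum_W\cD(W)\le2\cS$. For a row $u$, let $I_u$ be the set of columns joined to $u$ by edges of $\partial W$. These edges all have the same sign.

Fix a time $t\in[1/4,1/2]$. Call an edge $e=uv$ of $\partial W$ hidden or revealed according to its row, and write $p_e=p_v$. Let $D(t)$ be the sum of $D(\hp_e\|p_e)$ over the hidden $e\in\partial W$. The hidden set has the same law whether we condition on $u$ having label $t$ or on $u$ being hidden at time $t$. Hence $\cD(W)\ge\int_{1/4}^{1/2}\E D(t)\,dt$.

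(1) By \eqref{eq:flux},
\[
M:=\sum_{e\text{ hidden}}\chi_e(p_e-\hp_e)=\sum_{e\text{ revealed}}\chi_e(X_e-\lambda)+\sum_{e\text{ hidden}}\chi_e(p_e-\lambda).
\]
Given $X$, the first sum on the right has variance $t(1-t)\sum_uz_u(I_u)^2$. By \eqref{eq:second}, the second has mean square at most $Cj^2\lambda/d\le C\eta\lambda j$. So if no $I_u$ is rigid, then $\E M^2\ge c\lambda j-\cD(W)$. On the other hand, $M^2\le jD(t)$ by \eqref{eq:pinsker}. Thus $\cD(W)\ge c\lambda$, and there are at most $C\cS/\lambda$ such blocks.

For a fixed row $u$, the sets $I_u$ that come from blocks not containing $u$ are pairwise disjoint. So by Lemma~\ref{lem:rigid}, at most $CL\cS$ blocks have a rigid $I_u$.

(2) With probability $1-e^{-cd}$, all columns meeting $\partial W$ have $s_v\ge d/8$, and then $\sum_ep_e\le16\lambda j<1/10$. Let $M_0=\sum_{e\text{ revealed}}\chi_eX_e$. By \eqref{eq:flux} and \eqref{eq:hell}, we then have
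\[
|M_0|\le\sum_{e\text{ hidden}}\hp_e\le1/5+2D(t).
\]
As $M_0$ is an integer, this gives $D(t)\ge|M_0|/4$. Let $l=|X\cap\partial W|\le2j$. Symmetrization and Khintchine's inequality give $\E[|M_0|\mid X]\ge c\sqrt l\ge cl/\sqrt j$. By \eqref{eq:marginal}, $\E l\ge\lambda j/2-2\cD(W)$. Hence $\cD(W)\ge c\lambda\sqrt j$, and (2) follows.
\end{proof}

We now fix a large constant $k_0$, then a small $\eta\le1/(200k_0)$, and a large constant $j_0$. Call a block \emph{exceptional} if its defect is $0$, or if $k\le k_0$ and its defect is at most $j_0$.

\begin{proposition}\label{prop:noexc}
Inequality \eqref{eq:bip} holds if $G$ has no exceptional block.
\end{proposition}

\begin{proof}
Suppose that $G$ has $m$ blocks. Counting edges gives $nd/2\le J(G)/(\eta d)+md^2$. So the last term of \eqref{eq:almost} is at most $CL_0J(G)/(\eta d^4)+CL_0m/d$. The first summand is absorbed because $L_0=o(L)$. Recall that $L_0\le\log2k$. So Lemma~\ref{lem:flux} shows that the second summand is at most $\cS/4$, by part (1) if $k>k_0$ and by part (2) if $k\le k_0$.
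\end{proof}

For exceptional blocks we use two further results. The first is McKay's formula~\cite{McK}. The number of $0$--$1$ matrices with bounded row sums $a_i$, bounded column sums $b_i$ and total sum $m$ is
\begin{equation}\label{eq:mckay}
\frac{m!}{\prod a_i!\prod b_i!}\exp\Big(-\frac{\sum a_i(a_i-1)\sum b_i(b_i-1)}{2m^2}+O(1/m)\Big).
\end{equation}
The second is Finner's inequality~\cite{Fin}. If every variable of a product space occurs in exactly $r$ of the functions $f_i$, then $\int\prod|f_i|\le\prod\|f_i\|_r$, where each norm is taken over the variables of $f_i$.

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
A block of defect $0$ is a component $K_{d,d}$, and we may delete it. By Proposition~\ref{prop:noexc}, we may assume that $k\le k_0$. Suppose that there are $m$ exceptional blocks. Let $G_0$ be the graph induced by the other $n_0=n-2dm$ vertices, and let $\partial$ be the set of edges leaving $G_0$. Let $X_0$ be the restriction of $X$ to $E(G_0)\cup\partial$, and put $x_e=\Pr[e\in X]$.

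The quantity $J(G)$ counts paths with three edges and nonadjacent ends. Let $J_0$ count those inside $G_0$. Every other such path lies inside an exceptional block or uses an edge leaving one. So $J(G)\le J_0+Cmd^2$.

\begin{claim}\label{clm:glue}
We have $\displaystyle H(X_0)-\frac12\sum_{e\in\partial}h(x_e)\le\frac{n_0}{2d}\log B-\frac{cL}{d^4}\big(J_0+|\partial|d^2\big)$.
\end{claim}

\begin{proof}
If $\partial$ is empty, this follows from Proposition~\ref{prop:noexc}. Otherwise we count in a random cover, in the manner of~\cite{Von}. Take a $|\partial|$-regular bipartite graph $\Gamma$ without $4$-cycles, with a proper edge-coloring by $\partial$. Place $N$ copies of $G_0$ at each vertex of $\Gamma$, exchanging the roles of rows and columns on one side of $\Gamma$. For each edge of $\Gamma$ of color $e$, match the copies at its two ends uniformly at random. In each matched pair, join the two copies of the end of $e$ that lies in $G_0$.

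The resulting graph $G^*$ is simple, bipartite and $d$-regular, and no new edge lies in a $4$-cycle. A block is connected and each of its edges lies in a $4$-cycle. So every block of $G^*$ lies within a copy of $G_0$, and hence is not exceptional. Moreover, $J(G^*)\ge N|V(\Gamma)|\big(J_0+|\partial|(d-1)^2/2\big)$.

Let $N\to\infty$ through multiples of $N_k(G)$. At each vertex of $\Gamma$ there are $e^{NH(X_0)-o(N)}$ ways to assign values of $X_0$ to the copies so that their empirical distribution is the law of $X_0$. Given such assignments, the matching along an edge of color $e$ respects the values on $e$ with probability $\binom N{x_eN}^{-1}\ge e^{-Nh(x_e)}$. If all the matchings do so, we obtain a $k$-factor of $G^*$. Hence
\[
\log\E N_k(G^*)\ge N|V(\Gamma)|\Big(H(X_0)-\frac12\sum_{e\in\partial}h(x_e)\Big)-o(N).
\]
Proposition~\ref{prop:noexc}, applied to $G^*$, proves the claim.
\end{proof}

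Let $W$ be an exceptional block of defect $j$. For $y\in\{0,1\}^{\partial W}$, let $T_W(y)$ be the number of ways to choose edges inside $W$ so that, together with $y$, all vertices of $W$ have degree $k$. This is zero unless $y$ satisfies \eqref{eq:flux}. So let $y$ contain $l$ edges of each sign.

Ignoring the missing edges and applying \eqref{eq:mckay}, we get $T_W(y)\le B\lambda^l(1+C/d)$. The same formula shows that two given edges lie in a uniform $k$-factor of $K_{d,d}$ with probability $O(d^{-2})$. So for $l=0$, inclusion--exclusion gives the better bound $T_W(y)\le B(1-j\lambda+C/d^2)$. Let $\pi$ be the Bernoulli law with mean $\lambda(1+C'/d)$, for a large constant $C'$. In both cases we obtain
\[
T_W(y)\le Be^{C/d^2}\prod_{e\in\partial W}\pi(y_e)^{1/2}.
\]

Given $X_0$, the number of possibilities for $X$ is the sum of $\prod_WT_W$ over the values on the edges that join two exceptional blocks. Apply Finner's inequality with $r=2$. If $\partial W$ contains such an edge, then independent values with law $\pi$ on these edges satisfy \eqref{eq:flux} with probability at most $1-\lambda$. Let $m'$ be the number of such blocks $W$. Since $\E\log\pi(X_e)\le-h(x_e)$, we get
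\[
H(X\mid X_0)\le m\log B+\frac{Cm}{d^2}-\frac{\lambda m'}2-\frac12\sum_{e\in\partial}h(x_e).
\]
Adding Claim~\ref{clm:glue} gives
\[
\log N_k(G)\le\frac n{2d}\log B-\frac{cL}{d^4}J_0-\frac{cL}{d^2}|\partial|-\frac{m'}{2d}+\frac{Cm}{d^2}.
\]
Every remaining exceptional block has positive defect, so $m\le|\partial|+m'$. The last three terms therefore total at most $-cLm/d^2$. Since $J(G)\le J_0+Cmd^2$, this proves \eqref{eq:bip}.
\end{proof}

\begin{remark}\label{rem:sharp}
For $G=K_{d,d}$, symmetry gives $\hp=p^0$, and $\kappa\le C$ in Claim~\ref{clm:profile}. Also $\Phi\le\log P_0+C\theta+L\one(\theta>0.9)$. So \eqref{eq:identity} and \eqref{eq:tail} give $\log B\le d\log\big(\binom dkP_0\big)+CL$. This justifies the comparison with \eqref{eq:bethe} made after Theorem~\ref{thm:stab}.
\end{remark}

\section{Concluding Remarks}

Our proof needs $d$ to be large, and we have not computed $d_0$. The inequality of Theorem~\ref{thm:main} holds for every $d$ when $k\in\{1,d-1\}$, by Theorem~\ref{thm:KL} and the reductions in Section~\ref{sec:upper}. It also holds for every even $d$ when $k=d/2$. In that case the function $f(z)=e_k(z_1^2,\dots,z_d^2)/(z_1\cdots z_d)$ is real on the torus, where $e_k$ is the elementary symmetric polynomial. So for regular bipartite $G$, Finner's inequality gives
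\[
N_k(G)=\int\prod_uf(z_{N(u)})\le\Big(\int f^d\Big)^{n/(2d)}=B^{n/(2d)}.
\]
In particular, the inequality holds for all $d\le4$.

\begin{conjecture}
Theorem~\ref{thm:main} holds for every $d\ge2$.
\end{conjecture}

Theorem~\ref{thm:KL} applies to arbitrary degree sequences, whereas our bound uses only the maximum degree. We do not know whether the full analogue holds.

\begin{problem}
Does every graph $G$ of minimum degree at least $k$ satisfy
\[
N_k(G)\le\prod_{v\in V(G)}B(d(v),k)^{1/(2d(v))}\,?
\]
\end{problem}

\end{document}
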